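# A Dichotomy for Dynamic Substring Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many suffix tree and suffix array algorithms compute a sum $\sum_w f(\mathrm{occ}(w))$, where $w$ ranges over the distinct substrings of a few texts and $\mathrm{occ}(w)$ lists the number of occurrences of $w$ in each text. The substring kernel, the sum of the matching statistics and the sum of the LCP array are examples. A dynamic suffix array gives fast access to single entries, but it does not maintain such sums.

We determine which of these sums can be maintained efficiently under edits. If $f$ is a linear combination of threshold tests, threshold tests multiplied by one frequency, and products of two frequencies, we maintain the sum deterministically in polylogarithmic amortized time. For every other $f$, update time $O(n^{1/5-\varepsilon})$ would refute the almost-everywhere form of the Online Matrix-Vector conjecture, even for substitutions over four letters. Thus the Euclidean distance between two substring spectra is easy to maintain, and their Manhattan distance is hard.

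## 1 Introduction

The *suffix tree* [23] and the *suffix array* [17] are used in two different ways. A pattern search inspects a few entries of the index. Many other algorithms scan the entire index and collect a contribution from every distinct substring. This is how one computes string kernels [22, 6], the average common substring distance [21], and measures of the complexity of a sequence.

For a changing text, the first use is by now well understood. Amir and Boneh [3] gave the first sublinear dynamic suffix array, with $\tilde O(n^{\varepsilon})$ time per lookup and $\tilde O(n^{1-\varepsilon})$ time per substitution. They later reached polylogarithmic lookups with $\tilde O(n^{2/3})$ time per update [4]. Kempa and Kociumaka [16] made both operations polylogarithmic.

The purpose stated in [3] was broader: a dynamic index should make the static algorithms built on it dynamic as well. Lookups do not achieve this for an algorithm that scans the index, since one edit can change linearly many of the entries it reads. Such problems have been treated one at a time, with varying outcomes. The longest common substring was first maintained in $\tilde O(n^{2/3})$ time [5], and then in polylogarithmic time by Charalampopoulos, Gawrychowski and Pokorski [9]. For LZ77, Boneh, Golan and Kraus [8] showed that the exponent $2/3$ is optimal under SETH. Complete classifications are known in other dynamic settings, such as conjunctive queries [7] and regular languages [2]. We know of none for computations on the suffix tree.

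We give one for the following family. Let $T_1,\dots,T_d$ be texts of total length at most $n$, where $d$ is a constant. Let $\mathrm{occ}(w)\in\mathbb N^d$ count the occurrences of $w$ in each text. For $f:\mathbb N^d\to\mathbb Z$ with $f(0)=0$, the *statistic* of $f$ is
$$F_f=\sum_{w\text{ nonempty}} f(\mathrm{occ}(w)).$$
One traversal of the generalized suffix tree computes $F_f$, because all strings ending on the same edge have the same frequencies.

Write $[\cdot]$ for the indicator of a condition. Call $f$ *tame* if it is a finite rational linear combination of the functions
$$[z_i>t_i\text{ for some }i],\qquad z_a\cdot[z_i>t_i\text{ for some }i],\qquad z_az_b,$$
where $t_i\in\mathbb N\cup\{\infty\}$ are constants. Our results are the following.

1. **Every tame statistic is easy.** It can be maintained deterministically in polylogarithmic amortized time per edit (Theorem 1). This covers the substring kernel, the sum of the matching statistics, and the number of substrings with exactly $k$ occurrences for constant $k$. We are not aware of an earlier sublinear update bound for any of these.
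2. **Every other statistic is hard.** Amortized update time $O(n^{1/5-\varepsilon})$ contradicts the almost-everywhere form of the Online Matrix-Vector (OMv) conjecture [14] (Theorem 2). We assume only that $f$ is polynomially bounded and computable in polynomial time. The usual form of the conjecture suffices for all of our examples.
3. For a single text the criterion is especially simple: $F_f$ is easy exactly when $f$ eventually agrees with a polynomial of degree at most two.

The algorithm borrows several ideas. Anchoring substrings by a locally consistent parsing, and comparing the left and right contexts of the anchors in two trees, comes from [9]. Our parsing is of the kind used in [18, 20, 16], and our anchors are a form of the synchronizing sets of [15]. The representation of staircases follows Overmars and van Leeuwen [19]. What is new is an exact reduction of every statistic to sums over the plane, the data structures for these sums, and a lower bound that needs only one nonzero third difference of $f$.

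Section 2 fixes notation and characterizes the tame functions. Section 3 introduces the Staircase Tree, and Section 4 uses it to maintain sums over the plane. Section 5 reduces string statistics to these sums. The lower bound is in Section 6, and Section 7 lists consequences.

## 2 Preliminaries

Strings are indexed from $0$, and $T[i\ldots j)$ is the fragment $T[i]\cdots T[j-1]$. A position $x$ also denotes the gap just before $T[x]$. The reverse of $u$ is $u^R$. A string $T$ has *period* $p$ if $T[i]=T[i+p]$ whenever both letters exist. By the periodicity lemma [12], a string of length at least $p+q$ with periods $p$ and $q$ also has period $\gcd(p,q)$.

We work on a word RAM with $\Theta(\log n)$-bit words, and a letter fits in a word. The notation $\tilde O$ hides factors polylogarithmic in $n$. An *update* inserts, deletes or substitutes a letter, or moves a fragment to another place in the same text. The value $F_f$ is reported after every update. The *amortized update time* is $t(n)$ if the initialization and any $q$ updates take $n^{O(1)}+q\cdot t(n)$ time in total. Throughout, $|f(z)|$ and the time to compute $f(z)$ are polynomial in $2+\sum_i z_i$.

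**Lemma 1** ([16, Section 8 of the full version]; see also [18, 1]). *A family of strings can be maintained deterministically under the following operations: adding a one-letter string, concatenating or splitting without destroying the arguments, reading a letter, and finding the longest common prefix or suffix of two strings. Each operation takes $\tilde O(1)$ time as long as the lengths and the number of operations are $n^{O(1)}$.*

We can therefore store fragments of past versions of the texts, and compare them or their reverses, in $\tilde O(1)$ time. We write $\mathrm{lcp}$ for the length of the longest common prefix.

The next fact is standard. It follows by nesting one binary trie per coordinate.

**Lemma 2.** *A multiset of weighted points in $O(1)$ dimensions, with $O(\log n)$-bit coordinates and weights, supports insertions, deletions and orthogonal range sums in $\tilde O(1)$ time.*

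**Tame functions.** Let $e_a$ be the $a$th unit vector, and let $\Delta_af(z)=f(z+e_a)-f(z)$.

**Definition 1.** *Let $K\ge1$. A vector $z\in\mathbb N^d$ is an* obstruction of order $K$ *if there are indices $a,b,c$, not necessarily distinct, such that*
$$z_a\ge K,\qquad z_b\ge K,\qquad \Delta_a\Delta_b\Delta_cf(z)\ne0 .$$
*It is* tight *if all its coordinates are at most $K+4$. The function $f$ is $K$-tame if it has no obstruction of order $K$.*

Let $\Theta_K=(\{0,\dots,K-1\}\cup\{\infty\})^d$. For $t\in\Theta_K$ let $E_t(z)=[z\not\le t]$, where vectors are compared coordinatewise.

**Lemma 3.** *A function $f$ with $f(0)=0$ is $K$-tame if and only if it is a rational linear combination of the functions $E_t$, $z_aE_t$ and $z_az_b$, with $t\in\Theta_K$. In particular, $f$ is tame if and only if it is $K$-tame for some $K$.*

**Proof:** Increasing a coordinate that is already at least $K$ does not change $E_t$. Hence $\Delta_a\Delta_b$ annihilates $E_t$ and $z_iE_t$ on the set $\{z:z_a,z_b\ge K\}$. Three differences annihilate $z_az_b$. So every such combination is $K$-tame.

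Conversely, let $f$ be $K$-tame. Then $\Delta_a\Delta_bf$ equals a constant $q_{ab}$ on $\{z:z_a,z_b\ge K\}$. Put $Q=\frac12\sum_{a,b}q_{ab}z_az_b$. Partition $\mathbb N^d$ into classes according to the values $\min(z_i,K)$. Within a class, all second differences of $f-Q$ in the unbounded directions vanish, so $f-Q$ is affine on the class.

The indicator of a class is a signed sum of indicators $[z\le t]=1-E_t(z)$ with $t\in\Theta_K$. Hence $f=Q+L-\sum_tE_tL_t$ for affine functions $L$ and $L_t$. Evaluating at $0$ shows that $L$ has no constant term. Finally, $z_a=z_aE_t$ when $t_a=0$ and the other coordinates of $t$ are infinite. □

**Lemma 4.** *A function that is not tame has tight obstructions of arbitrarily large order.*

**Proof:** Given $K_0$, take an obstruction $z$ of order $K_0$ with the smallest coordinate sum. Let $h=\Delta_a\Delta_b\Delta_cf$ be the corresponding difference, and let $z_i$ be the largest coordinate of $z$. If $z_i\le K_0+1$, then $z$ is tight.

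Otherwise minimality gives $h(z-e_i)=h(z-2e_i)=0$, so $\Delta_i\Delta_ih(z-2e_i)=h(z)\ne0$. The left side is a signed sum of the values of $\Delta_i\Delta_i\Delta_cf$ at the four points $z-2e_i+\{0,e_a\}+\{0,e_b\}$. One of these points is therefore an obstruction of order $K=z_i-2\ge K_0$. Its coordinates are at most $z_i+2=K+4$. □

**The OMv conjecture.** We are given an $m\times m$ Boolean matrix $M$ and then $m$ Boolean vectors $u$. Each Boolean product $u^{\mathsf T}M$ must be returned before the next vector arrives. The conjecture [14] states that no algorithm takes total time $O(m^{3-\varepsilon})$ for any $\varepsilon>0$. Its *almost-everywhere form* states that no algorithm does so even for infinitely many $m$. We need this form only because the obstructions of an artificial $f$ may be extremely sparse.

**Observation 1.** *An algorithm that handles any $q$ vectors in time $m^{O(1)}+O(qm^{2-\varepsilon})$ refutes the conjecture. If it works for infinitely many $m$, it refutes the almost-everywhere form.*

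**Proof:** Cut a matrix of dimension $N=m^C$ into $m\times m$ blocks, for a large constant $C$, and run the algorithm on each block. The total time for $N$ vectors is $O((N/m)^2\cdot Nm^{2-\varepsilon})=O(N^{3-\varepsilon/C})$. □

## 3 The Staircase Tree

Consider a multiset of *points* of $\mathbb Z^2$, each with a color in $\{1,\dots,d\}$. A point $(X,Y)$ *covers* the *cell* $(x,y)\in\mathbb Z^2$ if $x\le X$ and $y\le Y$. The *depth* $\mathrm{dep}(x,y)\in\mathbb N^d$ counts the covering points of each color. For $t\in\Theta_K$, the cells whose depth is not at most $t$ form a downward closed set, which is bounded by a staircase.

**Definition 2.** *Let $W,U\le n^{O(1)}$ and $t\in\Theta_K$. Consider colored points and weighted* probes *in $[0,W)\times[-U,U]$. Probes do not contribute to the depth. Let $\eta(x)$ be the largest $y\ge-U$ with $\mathrm{dep}(x,y)\not\le t$, or $-U-1$ if there is none. A probe $(X,Y)$ is* exposed *if $Y>\eta(X)$.*

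*A* column function *is a function $\gamma(x,\eta)$ that, for each fixed $\eta$, is piecewise linear in $x$, with $O(1)$ pieces computable in constant time. Put $\Gamma(X)=\sum_{x=0}^X\gamma(x,\eta(x))$.*

**Lemma 5.** *Under insertions and deletions of points and probes, the following can be maintained in $\tilde O(K^{O(d)})$ time per operation: $\Gamma(W-1)$, the total weight of the exposed probes, and the sum of $\Gamma(X)$ over the exposed probes $(X,Y)$.*

**Proof:** A *step* is an interval of columns together with a height. For a sequence of steps covering consecutive columns, define the *summary* $(g,N,\omega,s)$ as follows.

- $g$ is the sum of $\gamma$ over the columns.
- $N$ is the number of probes that lie in these columns above the steps, and $\omega$ is their total weight.
- $s$ adds up, over these probes, the sum of $\gamma$ from the first column of the sequence to the column of the probe.

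The summary of a concatenation of two sequences is $(g+g',N+N',\omega+\omega',s+s'+gN')$. Within one step, the partial sums of $\gamma$ are piecewise quadratic with $O(1)$ pieces. The summary of a step is therefore given by $O(1)$ range sums of $1$, $X$, $X^2$ and the weight over the probes. These take $\tilde O(1)$ time by Lemma 2.

The *Staircase Tree* is a balanced binary tree over the columns $[0,W)$. For a node $\nu$ and every $t'\in\Theta_K$, let $\eta_{\nu,t'}$ be the staircase with threshold $t'$, over the columns of $\nu$, defined by the points in these columns only. The node stores each $\eta_{\nu,t'}$ as a sequence of steps in a persistent balanced tree augmented with summaries. It also stores the $K$ highest points of each color. A node without points is not stored, since its staircases are single steps that can be evaluated on demand. A leaf keeps all its points sorted, and its staircases are single steps as well.

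We compute $\eta_{\nu,t'}$ from the left child $\nu_0$ and the right child $\nu_1$. Over the columns of $\nu_1$ it equals $\eta_{\nu_1,t'}$. A point of $\nu_1$ covers a cell $(x,y)$ in a column of $\nu_0$ exactly when its height is at least $y$. Let $r(y)$ count such points by color, with every coordinate capped at $K$. The highest points stored at $\nu_1$ divide $[-U,U]$ into at most $dK+1$ bands on which $r(y)$ is constant.

Take a band $[y_1,y_2]$ with value $r$. A cell $(x,y)$ of the band, in a column of $\nu_0$, satisfies
$$y\le\eta_{\nu,t'}(x)\iff r\not\le t'\ \text{ or }\ y\le\eta_{\nu_0,t'-r}(x).$$
So the columns with $\eta_{\nu,t'}(x)\ge y_1$ form a prefix, which one search finds. After we remove the prefix belonging to the band above, the columns whose height lies in this band remain. On them the height is $y_2$ if $r\not\le t'$, and $\min(y_2,\eta_{\nu_0,t'-r}(x))$ otherwise. This is at most one new step followed by a contiguous part of a stored sequence. The columns below all bands form one last step. Thus $O(dK)$ persistent splits and concatenations build $\eta_{\nu,t'}$, and each of them creates $O(1)$ steps.

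A point or a probe in column $X$ affects only sequences that contain column $X$. These belong to the $O(\log n)$ ancestors of one leaf, which we recompute bottom-up. The required values are in the summary of $\eta_{\mathrm{root},t}$. □

## 4 Dynamic Depth Sums

### 4.1 The Idea

Every statistic will be expressed by two kinds of sums. The first accounts for substrings that contain an anchor, and the second for periodic substrings.

**Definition 3.** *In a* triangular instance *with parameter $\tau$, the points lie in $\mathbb N^2$, and the domain is $D=\{(x,y)\in\mathbb N^2:x+y<\tau\}$. Its value is $\sum_{(x,y)\in D}f(\mathrm{dep}(x,y))$.*

*In a* cyclic instance *with parameter $p$, every point satisfies $X+Y\ge0$ and stands for all its translates $(X+jp,Y-jp)$, $j\in\mathbb Z$. The depth counts translates, and the domain is $D=\{(x,y):x+y\ge0\}$. Its value is the sum of $f(\mathrm{dep}(x,y))$ over the cells of $D$ with $0\le x<p$.*

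All parameters and coordinates are $n^{O(1)}$. In a cyclic instance we represent each point by its translate with $0\le X<p$. By Lemma 3 it is enough to treat the functions $E_t$, $z_aE_t$ and $z_az_b$.

Let $\mathrm{Box}(P)$ be the set of cells of $D$ covered by the single point $P=(X,Y)$, without its translates. Let $\theta(z)=z(z+1)/2$ for $z\ge0$ and $\theta(z)=0$ otherwise. Then
$$|\mathrm{Box}(P)|=\begin{cases}\theta(\tau)-\theta(\tau-X-1)-\theta(\tau-Y-1)+\theta(\tau-X-Y-2)&\text{(triangular)},\\ \theta(X+Y+1)&\text{(cyclic)}.\end{cases}\tag{1}$$

The difficult function is $z_aE_t$, since one update can uncover a long staircase that interacts with many points. We split the contribution of a point into a term that depends on its column and a term that depends on its row. Each term is handled by a Staircase Tree.

### 4.2 Sums with a Threshold

**Lemma 6.** *For $f=E_t$ and $f=z_aE_t$, the value of an instance of either kind can be maintained in $\tilde O(K^{O(d)})$ time per insertion or deletion of a point.*

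**Proof:** Let $S=\{(x,y):\mathrm{dep}(x,y)\not\le t\}$ and $S_D=S\cap D$. We first represent $S$ by a Staircase Tree.

In a triangular instance we insert the points as they are. The column function $\max(0,\min(\eta+1,\tau-x))$ counts the cells of $S_D$ in column $x$.

In a cyclic instance we use the columns $[0,p)$. We insert the translates $j=0,\dots,K$ of each point, lowering the first coordinate to $p-1$ when it is larger. The translates that cover a cell in these columns have consecutive indices starting at $0$ or $1$. So the depths capped at $K$ are preserved, and the staircase is that of $S$. Taking $U\ge p$, the column function $\max(0,x+\eta+1)$ counts the cells of $S_D$ in column $x$.

In both cases $\Gamma(W-1)$ is the value for $f=E_t$.

For $f=z_aE_t$, the value is $\sum_P|S\cap\mathrm{Box}(P)|$, where $P$ ranges over the points of color $a$. In the cyclic case this uses the invariance of $S_D$ under translation by $(p,-p)$. We insert these points as probes. A probe is exposed exactly when it lies outside $S$.

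A point $P\in S$ contributes $|\mathrm{Box}(P)|$. We obtain the total for these points by using $|\mathrm{Box}(P)|$ as the weight and subtracting the exposed weight from the total weight.

Now let $P=(X,Y)\notin S$. Every cell satisfies the identity
$$[x\le X][y\le Y]-[x>X][y>Y]=\big([x\le X]-[x<0]\big)+\big([y\le Y]-[y<0]\big)+[x<0][y<0]-[x\ge0][y\ge0].$$
We sum it over $S_D$. On $S_D$ the quantity $x+y$ is bounded on both sides, so each of the products and each of the bracketed differences has finite support. No cell of $S$ has $x>X$ and $y>Y$, because $S$ is downward closed. No cell of $D$ has $x<0$ and $y<0$. Hence
$$|S\cap\mathrm{Box}(P)|=G(X)+H(Y)-|S_D\cap\mathbb N^2|,\tag{2}$$
where $G(X)=\sum_{S_D}([x\le X]-[x<0])$ and $H(Y)=\sum_{S_D}([y\le Y]-[y<0])$. We sum each term of (2) over the exposed probes.

1. We have $G(X)=\Gamma(X)$, so Lemma 5 gives the sum of the first term.
2. For the second term we keep a mirror image of the structure, with the two coordinates exchanged. In the triangular case it gives the sum directly. In the cyclic case its probe is the translate of $P$ with second coordinate $Y\bmod p$, which also lies outside $S$. The rows of $S_D$ have periodic sizes, so $H(Y)=\lfloor Y/p\rfloor H(p-1)+H(Y\bmod p)$. We use $\lfloor Y/p\rfloor$ as the weight.
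3. The third term is the same for all probes, and unit weights count the exposed ones. In the triangular case $|S_D\cap\mathbb N^2|=\Gamma(W-1)$. In the cyclic case column $x+jp$ has height $\eta(x)-jp$, so we use the column function $\sum_{j\ge0}\max(0,\eta-jp+1)$. It has a closed form and does not depend on $x$.

Altogether we use $O(1)$ Staircase Trees, and a point causes $O(K)$ operations in each. □

### 4.3 Sums of Products

**Lemma 7.** *For $f=z_az_b$, the value of an instance of either kind can be maintained in $\tilde O(1)$ time per insertion or deletion of a point.*

**Proof:** The value is $\sum\kappa(P,P')$ over the points $P$ of color $a$ and $P'$ of color $b$, for a symmetric function $\kappa$. In the triangular case $\kappa(P,P')=|\mathrm{Box}(P)\cap\mathrm{Box}(P')|$, which is (1) evaluated at $(\min(X,X'),\min(Y,Y'))$. In the cyclic case
$$\kappa(P,P')=\sum_{j\in\mathbb Z}\theta\big(1+\min(X,X'+jp)+\min(Y,Y'-jp)\big).$$
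It suffices to compute $\sum_{P'}\kappa(P,P')$ over the points of one color, for a given $P$.

We assign to $P'$ the following *attributes*: $X'$, $Y'$ and $X'+Y'$. In the cyclic case we add the quotients and remainders of $\pm X'$ and $\pm Y'$ modulo $p$, and the sums and differences of two such quotients. We claim that for fixed $P$ the attribute space splits into $O(1)$ orthogonal ranges, on each of which $\kappa$ is a polynomial of degree at most three in the attributes. Lemma 2, applied with each monomial as the weight, then finishes the proof.

In the triangular case, we fix which arguments attain the two minima and the signs of the arguments of $\theta$. All these conditions are bounds on attributes.

In the cyclic case, we split the sum into four parts according to which arguments attain the minima, and we drop the zero terms. Each part sums a quadratic polynomial over a finite interval of $j$. This interval is defined by at most three bounds on $j$. Each bound is a constant plus $\pm\lfloor(\xi+\xi')/p\rfloor$, where $\xi\in\{X,Y\}$ and $\xi'\in\{\pm X',\pm Y'\}$. We have
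$$\lfloor(\xi+\xi')/p\rfloor=\lfloor\xi/p\rfloor+\lfloor\xi'/p\rfloor+[\,(\xi\bmod p)+(\xi'\bmod p)\ge p\,].$$
First fix the carries, which restricts the remainders to ranges. Then fix the order of the bounds on $j$, which restricts sums and differences of quotients to ranges. Now each interval is either empty or has endpoints linear in the attributes. The formulas for power sums give the polynomial. □

## 5 Dynamic Tame Statistics

### 5.1 The Idea

We group the substrings into $O(\log n)$ levels by length. On each level, a substring either has a short period or contains a *marker*. Markers are sparse, and they are recognized by their letters alone. The periodic substrings with a common root are the cells of a cyclic instance. Any other substring is cut at its first marker, and the lengths of the two parts are its coordinates in a triangular instance. An update changes only $\tilde O(1)$ markers and runs.

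We work in *epochs* of $n$ updates. At the start of an epoch we rebuild everything by inserting the texts letter by letter. Within an epoch, a string receives a fresh positive integer *name* when it is first needed, and it keeps this name. The names are stored in a search tree and are bounded by $n^{O(1)}$.

### 5.2 Parsing and Periods

For the parsing only, pad each text on both sides with infinitely many copies of a new letter. An update breaks and creates $O(1)$ adjacencies between letters of a padded text. We call them *junctions*.

**Lemma 8.** *For some $A=O(\log^*n)$ we can maintain, in $\tilde O(1)$ time per update, sets of positions $B_0,B_1,\dots,B_{\lceil\log n\rceil}$ in each text with the following properties.*

1. *Distinct elements of $B_k$ are more than $2^{k-1}$ apart.*
2. *If a fragment has no element of $B_k$ in its interior, then what remains after removing $2^k$ letters from each of its ends has a period at most $2^k$.*
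3. *Whether $x\in B_k$ depends only on the $A2^k$ letters on each side of $x$. The rule is the same for all texts throughout the epoch.*

*The successor of a position in $B_k$ can be found in $\tilde O(1)$ time.*

**Proof:** Let $B_0=\mathbb Z$. The elements of $B_k$ cut the padded text into *phrases*. Obtain $B'_k$ from $B_k$ by deleting every position that separates two equal phrases of length at most $2^k$. The set $B'_k$ is finite.

Join consecutive elements of $B'_k$ by an edge if their distance is at most $2^k$. This gives a union of paths. Label an element with the name of the fragment between it and its right neighbor on the path, or with $0$ if it has no right neighbor. By property 1 for $B_k$, each named fragment is a single phrase. Neighbors therefore have different labels.

Deterministic coin tossing [11] selects a maximal independent set in such paths, deciding each vertex from the labels within $r=O(\log^*n)$ edges. Let $B_{k+1}$ be this set, and put $A=r+2$.

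The properties hold for $k=0$, and we verify them for $k+1$. Two elements of $B_{k+1}$ at distance at most $2^k$ would be consecutive in $B_k$, and hence joined by an edge. This proves property 1.

By maximality, every discarded element of $B'_k$ is joined to a kept one. So removing at most $2^k$ letters from each end of a new phrase leaves nothing, or an old phrase, or a power of a string of length at most $2^k$. Property 2 follows by induction.

Membership in $B_{k+1}$ depends on $B_k$ and on the letters within distance $(r+2)2^k$. The radius thus grows to at most $A2^k+A2^k$, which is property 3.

For $k\ge1$ we store the gaps of $B_k$ in a balanced tree, which we cut and splice along with the text. Only positions within distance $A2^k$ of a junction can change status. We recompute them level by level, reading $O(A)$ elements of the previous level. □

Call a string *$k$-periodic* if it has a period at most $2^k$. Put $\ell_k=(4A+8)2^k$.

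**Lemma 9.** *Given a fragment $F$ of length at least $\ell_k/2$, we can decide in $\tilde O(1)$ time whether it is $k$-periodic. If it is, we also find its smallest period $p$ and an occurrence of its* root. *The root is a rotation of $F[0\ldots p)$ that depends only on the set of rotations of $F[0\ldots p)$.*

**Proof:** One comparison tests a candidate period, so the case $p=1$ is immediate. Suppose $2^j<p\le2^{j+1}$ with $j<k$. Remove $A2^k$ letters from each end of $F$ to get a fragment $F'$ of length at least $4\cdot2^k$.

The fragment $F'$ contains an element of $B_j$. Otherwise, by property 2, a part of it of length at least $2p$ would have a period below $p$. The periodicity lemma would then contradict the minimality of $p$.

By property 3, the elements of $B_j$ in $F'$ are invariant under shifts by $p$. If $x$ is the first of them, then $x+p\in B_j$. By property 1, $x+p$ is one of the next three elements. Trying every $j<k$ thus gives $O(k)$ candidates, and $p$ is the least one that is a period.

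Among the $O(1)$ fragments of length $p$ that start in $B_j\cap[x,x+p)$, take the lexicographically smallest as the root. By property 3, this choice depends only on the infinite repetition of $F[0\ldots p)$, up to shifts. □

### 5.3 Markers and Runs

Fix a level $k$ and write $\ell=\ell_k$. This level is responsible for the substrings with lengths in $[3\ell,6\ell)$. These ranges partition the lengths from $3\ell_0$ onward. We use only the levels with $3\ell\le n$.

**Definition 4.** *A* run *is a fragment of a text that has length at least $\ell-1$ and smallest period $p\le2^k$, and that cannot be extended with period $p$. A* marker *is a fragment of length $\ell$ that is not $k$-periodic and satisfies one of two conditions: (a) its middle position is in $B_k$; (b) deleting its first letter or its last letter makes it $k$-periodic.*

By property 3, whether a fragment is a marker depends only on its letters.

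**Lemma 10.** *A fragment $w$ of length at least $3\ell$ contains a marker if and only if it is not $k$-periodic.*

**Proof:** A $k$-periodic fragment contains no marker. Conversely, let $w$ contain no marker, and consider its windows of length $\ell$.

If one window is $k$-periodic, then so are its neighbors, since otherwise they would satisfy (b). So all windows are $k$-periodic. Neighboring windows share their smallest period by the periodicity lemma, and hence $w$ is $k$-periodic.

If no window is $k$-periodic, then by (a) no window has its middle in $B_k$. By property 2, removing $\ell/2+2^k$ letters from each end of $w$ leaves a $k$-periodic fragment. This fragment contains a window, a contradiction. □

We describe markers and runs by *records* that mention no text positions.

- A marker starting at position $s$ of $T_i$ has the record $(i,\Lambda,V)$. The string $V$ is $T_i[s\ldots s+6\ell)$, cut at the end of the text. The string $\Lambda$ is the reverse of the longest fragment $T_i[s-x\ldots s)$ with $x\le6\ell$ in which no marker starts.
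- A run of $T_i$ with period $p$ has the record $(i,\rho,X,L)$. Here $\rho$ is its root, $X\in[0,p)$ is the offset of the first occurrence of $\rho$ in the run, and $L$ is its length.

**Lemma 11.** *An update deletes and inserts $\tilde O(1)$ records, and they can be computed in $\tilde O(1)$ time.*

**Proof:** The record of a marker depends only on the letters within distance $6\ell$ of its start. A run that neither contains nor touches a junction keeps its record. So it is enough to list the markers and runs within distance $O(\ell)$ of the junctions, before and after the update.

A run that meets an interval of length $O(\ell)$ contains a nearby fragment of length $\ell/2$ that starts at a multiple of $\ell/4$. We apply Lemma 9 to these $O(1)$ fragments and extend the periodic ones by Lemma 1. This finds all the runs.

There are $O(A)$ candidates for markers of type (a), by property 1. A marker of type (b) consists of the first or last $\ell-1$ letters of a run and the adjacent letter, which gives $O(1)$ further candidates. Lemma 9 tests each candidate. □

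Equal records are interchangeable. A deletion removes any stored copy, which we find in a search tree ordered by content.

### 5.4 Periodic Substrings

**Lemma 12.** *The contribution to $F_f$ of the $k$-periodic strings with lengths in $[3\ell,6\ell)$ is a signed sum of values of cyclic instances. Each run record gives at most two points.*

**Proof:** Fix a root $\rho$ of length $p$ and a length $\lambda\ge3\ell$. Let $Z$ be the two-way infinite repetition of $\rho$, with $Z[0\ldots p)=\rho$. Associate the cell $(x,y)$ with the string $Z[-x\ldots y+\lambda)$. The root is not a proper power, so two equal fragments of $Z$ of length at least $p$ differ by a shift divisible by $p$. The cells with $0\le x<p$ and $x+y\ge0$ therefore correspond bijectively to the substrings of $Z$ of length at least $\lambda$.

Every occurrence of such a string in a text lies in exactly one run, and the root of this run is $\rho$. The run with record $(i,\rho,X,L)$ spells $Z[-X\ldots L-X)$. If $L\ge\lambda$, we represent it by the point $(X,L-X-\lambda)$ of color $i$. The occurrences of the string of a cell inside this run correspond to the translates of the point that cover the cell. So the depth of a cell is the frequency vector of its string.

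For every root, we take the instance for $\lambda=3\ell$ minus the instance for $\lambda=6\ell$. □

### 5.5 Substrings with a Marker

For strings $u$ and $v$, let $N(u,v)\in\mathbb N^d$ count, by text, the marker records $(i,\Lambda,V)$ such that $u^R$ is a prefix of $\Lambda$ and $v$ is a prefix of $V$.

**Observation 2.** *The contribution to $F_f$ of the strings with lengths in $[3\ell,6\ell)$ that are not $k$-periodic equals*
$$\sum_{|v|\ge\ell,\ \ 3\ell\le|u|+|v|<6\ell}f(N(u,v)).\tag{3}$$

**Proof:** Let $w$ be such a string that occurs in a text. By Lemma 10 we can write $w=uv$, where $v$ begins with the first marker of $w$. In any occurrence of $w$, a marker starting within $u$ would lie inside $w$, so there is none. The occurrences of $w$ thus correspond to the records counted by $N(u,v)$. Conversely, if a pair in (3) has $N(u,v)\ne0$, then $uv$ occurs and its first marker begins at offset $|u|$. The other pairs contribute $f(0)=0$. □

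**Lemma 13.** *The sum (3) can be maintained as a signed sum of values of triangular instances. The insertion or deletion of a marker record causes $\tilde O(1)$ amortized point operations and additional time.*

**Proof:** We keep two binary search trees on all marker records created at this level during the epoch, including the deleted ones. The *left tree* is ordered by $\Lambda$ and the *right tree* by $V$, with ties broken by creation time. Both are scapegoat trees [13]. They have height $O(\log n)$, and an insertion adds a leaf and may rebuild a subtree. The amortized size of the rebuilt subtree is $O(\log n)$.

For a node $\pi$ of the left tree, let $x_\pi$ be the least $x$ such that $x>\mathrm{lcp}(\Lambda_\pi,\Lambda_{\pi'})$ for all proper ancestors $\pi'$ of $\pi$. At the root put $x_\pi=0$. For a node $\sigma$ of the right tree define $y_\sigma$ in the same way, and raise it to $\ell$ if it is smaller.

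The nodes whose string begins with $u^R$ form an interval in the order of the left tree. If the interval is nonempty, one node $\pi$ of it is an ancestor of all the others. This node is characterized by two conditions: $u^R$ is a prefix of $\Lambda_\pi$, and $|u|\ge x_\pi$. The same holds for $v$ in the right tree.

Every pair $(u,v)$ in (3) with $N(u,v)\ne0$ is therefore assigned to exactly one pair of nodes $(\pi,\sigma)$. All the records counted by $N(u,v)$ lie in both the subtree of $\pi$ and the subtree of $\sigma$.

For each live record $(i,\Lambda,V)$ in both subtrees, we give the pair $(\pi,\sigma)$ the point
$$\big(\mathrm{lcp}(\Lambda,\Lambda_\pi)-x_\pi,\ \ \mathrm{lcp}(V,V_\sigma)-y_\sigma\big)$$
of color $i$, unless a coordinate is negative. The depth of a cell $(x,y)\in\mathbb N^2$ is then $N(u,v)$, where $u^R=\Lambda_\pi[0\ldots x_\pi+x)$ and $v=V_\sigma[0\ldots y_\sigma+y)$. If one of these prefixes does not exist, the depth is zero. So the part of (3) assigned to $(\pi,\sigma)$ is the triangular value for $\tau=6\ell-x_\pi-y_\sigma$ minus the one for $\tau=3\ell-x_\pi-y_\sigma$.

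A record has $O(\log^2n)$ pairs of ancestors. Instances are created on demand and kept in a dictionary. Adding a leaf changes no existing value $x_\pi$ or $y_\sigma$. When a subtree is rebuilt, we first remove its live records from all their instances. This empties every instance of a node of that subtree. We then recompute the values $x_\pi$ or $y_\sigma$ in the subtree and reinsert the records. The cost is $\tilde O(1)$ operations per node of the subtree. □

**Theorem 1.** *Let $f$ be $K$-tame, where $K\le n$, and let it be given as in Lemma 3 with $O(\log n)$-bit coefficients. Then $F_f$ can be maintained deterministically in $\tilde O(K^{O(d)})$ amortized time per update, after $\tilde O(K^{O(d)}n)$ time for initialization. In particular, every fixed tame statistic has polylogarithmic amortized update time, and the exponent of the logarithm does not depend on $f$ or $d$.*

**Proof:** An update destroys and creates $O(\ell_0^2)=\tilde O(1)$ occurrences of strings shorter than $3\ell_0$. We keep the frequency vectors of these strings in a dictionary and update their contribution directly.

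On each of the $O(\log n)$ levels, Lemma 11 yields $\tilde O(1)$ changes of records. Lemmas 12 and 13 turn them into $\tilde O(1)$ amortized point operations. By Lemmas 3, 6 and 7, each point operation takes $\tilde O(K^{O(d)})$ time, and we add the change in the value of its instance to a running total. The rebuilding at the start of an epoch adds at most $n$ updates per $n$ updates. □

**Remark:** The theorem also holds for the sum over the substrings whose lengths lie in a range fixed in advance. We only intersect this range with $[3\ell,6\ell)$ when choosing $\lambda$ in Lemma 12 and $\tau$ in Lemma 13, and we filter the short strings by length.

## 6 Hardness of All Other Statistics

### 6.1 The Idea

Fix indices $a,b,c$, and let $h=\Delta_a\Delta_b\Delta_cf$. We encode the matrix with points of color $b$, the vector with points of color $a$, and a query rectangle with one point of color $c$. Taking a difference with respect to each of the three cancels everything except values of $h$.

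We know only that $h$ is nonzero at one obstruction, so there are two cases. If some nonzero value lies next to a long stretch of zeros, we obtain a triangular linear system for the product. Otherwise the nonzero values are dense, and we can steer the depth of every matrix entry onto one of them.

A *reduction of length $n$* is an algorithm that preprocesses an $m\times m$ matrix $M$ in time $m^{O(1)}$ and builds $O(1)$ collections of texts, each of total length at most $n$. It then computes each Boolean product $u^{\mathsf T}M$ using $O(m)$ substitutions, the reported values of $F_f$, and $\tilde O(m)$ additional time.

### 6.2 Encoding Points by Strings

Consider multisets of colored points in $[0,W]^2$, and cells in $[1,W]^2$. Two multisets $\mathcal P$ and $\mathcal P'$ are *twins* if, in each color, they have the same multiset of first coordinates and the same multiset of second coordinates.

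**Lemma 14.** *A multiset $\mathcal P$ can be encoded by texts of total length $O((|\mathcal P|+1)W)$ over four letters, so that moving a point takes $O(1)$ substitutions. Given the encodings of twins $\mathcal P$ and $\mathcal P'$ and a rectangle $R$ of cells, $O(1)$ substitutions and values of $F_f$ yield*
$$\Phi(R)=\sum_{(x,y)\in R}\Big(\Delta_cf(\mathrm{dep}_{\mathcal P}(x,y))-\Delta_cf(\mathrm{dep}_{\mathcal P'}(x,y))\Big).$$

**Proof:** The text $T_i$ consists of the letter $\#$, followed by one block
$$0^{W-X}\,\#\,0^X1^Y\,\#\,1^{W-Y}\,\#$$
for each point $(X,Y)$ of color $i$. In front of $T_c$ we place a *query block* for a point $q$. It has the same form, with $\&$ in place of $\#$. Moving a point or $q$ takes at most four substitutions.

Let $F(\mathcal P,q)$ be the statistic of these texts, and consider
$$F(\mathcal P,q)-F(\mathcal P,(0,0))-F(\mathcal P',q)+F(\mathcal P',(0,0)).\tag{4}$$
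We divide the strings $w$ into five classes.

1. $w$ contains $\&\#$. This pair of letters occurs once, so the class contributes $f(e_c)$ times a number that depends only on $W$ and $|T_c|$.
2. $w$ contains $\&$ but not $\&\#$. It occurs only inside the query block, so its frequency depends only on $q$.
3. $w$ contains no $\&$ and is not of the form $0^x1^y$ with $x,y\ge0$. No occurrence meets the query block, so its frequency does not depend on $q$.
4. $w=0^x$ or $w=1^y$. For a given $q$, its frequency is the same for twins.
5. $w=0^x1^y$ with $x,y\ge1$. Its frequency is the depth of the cell $(x,y)$, plus $e_c$ if $q$ covers that cell.

The first four classes cancel in (4). The fifth gives $\Phi$ of the rectangle covered by $q$. Inclusion and exclusion over four choices of $q$ gives any rectangle. □

A *switch* at the cell $(x,y)$ is a pair of points of color $b$. When it is *off*, they are $(x-1,y)$ and $(x,y-1)$. When it is *on*, they are $(x,y)$ and $(x-1,y-1)$. Turning a switch on produces a twin. It adds $e_b$ to the depth of $(x,y)$ and changes no other depth.

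Both constructions below assign a cell $C_{ij}$ with a switch to every entry of the matrix. In $\mathcal P'$ all switches are off, and in $\mathcal P$ the switch at $C_{ij}$ is on when $M_{ij}=1$. All other points are common to $\mathcal P$ and $\mathcal P'$. They include one *toggle* of color $a$ for each row $i$, whose position is determined by $u_i$. Among the cells $C_{i'j}$, changing $u_i$ from $0$ to $1$ adds $e_a$ to the depth of exactly those with $i'=i$.

Let $\delta_{ij}$ be the depth of $C_{ij}$ in $\mathcal P'$ when $u=0$, and let $\Phi_u$ be the function of Lemma 14 for the vector $u$. Then
$$\Phi_u(R)-\Phi_0(R)=\sum_{C_{ij}\in R}u_i\,M_{ij}\,h(\delta_{ij}).\tag{5}$$
The values $\Phi_0(R)$ that we need are computed during preprocessing.

### 6.3 A Gap Next to a Nonzero Value

Call $v\in\mathbb N^d$ a *gap in direction $b$* if $h(v)\ne0$, $v_b\ge2m$, and $h(v-se_b)=0$ for all $1\le s\le2m$.

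**Lemma 15.** *A gap $v$ with coordinates $m^{O(1)}$ gives a reduction of length $O((m^2+\sum_iv_i)\,m^2)$.*

**Proof:** Let $W=m^2$ and $C_{ij}=((i-1)m+j,\ (m-i)m+j)$. The rows of $M$ occupy disjoint squares along an antidiagonal, so the points of one square cover no cell of another. When all switches are off, they contribute $2(m-j)e_b$ to the depth of $C_{ij}$. The toggle of row $i$ is at $(im,(m-i+1)m)$ if $u_i=1$, and at $(0,0)$ otherwise.

For each vector we run through the stages $g=1,\dots,m$. In stage $g$, the points located at $(W,W)$, other than those of switches and toggles, have color counts $v-2(m-g)e_b$. We pass to the next stage by moving two spare points of color $b$ from $(0,0)$ to $(W,W)$. Thus $\delta_{ij}=v+2(g-j)e_b$ in stage $g$.

Put $\beta_j=\sum_iu_iM_{ij}$. With $R$ the set of all cells, (5) gives
$$\sum_{j\le g}\beta_j\,h\big(v+2(g-j)e_b\big),$$
because the terms with $j>g$ fall into the gap. These $m$ values form a triangular Toeplitz system in the $\beta_j$, with diagonal $h(v)\ne0$.

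We solve the first half of the system recursively, subtract its effect on the second half by one fast convolution, and solve the second half. All numbers are integers of $O(\log m)$ bits, so this takes $\tilde O(m)$ time. Setting the toggles, running the stages and resetting take $O(m)$ substitutions. □

### 6.4 No Gaps

**Lemma 16.** *Let $z$ be a tight obstruction of order $K$ for the indices $a,b,c$, where $32m^3\le K=O(m^3)$. Then there is a reduction of length $O(m^5)$. If $h$ has no zeros at all, there is a reduction of length $O(m^3)$.*

**Proof:** Write $z(s,s')=z-se_a-s'e_b$ for $0\le s,s'\le K/4$. If one of these vectors is a gap in direction $b$ or $a$, we apply Lemma 15. In the second case we first exchange $a$ and $b$, which does not change $h$. Assume from now on that there is no such gap.

*Claim.* For all integers $\sigma,\sigma'\in[2m,K/4]$ there are $s\in(\sigma-2m,\sigma]$ and $s'\in(\sigma'-2m,\sigma']$ with $h(z(s,s'))\ne0$.

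To see this, start at $z(0,0)$, where $h$ is nonzero. As long as $s\le\sigma-2m$, the absence of gaps lets us increase $s$ by between $1$ and $2m$ while keeping $h$ nonzero. Then do the same for $s'$.

Let $W=m$ and $C_{ij}=(j,i)$. The toggle of row $i$ is at $(m,i-1+u_i)$. We place points at $(m,m)$ with color counts $z(\lfloor K/4\rfloor,\lfloor K/4\rfloor)$.

Next we visit the cells in order of decreasing $i+j$, with all switches off and $u=0$. At each cell we add fewer than $2m$ correction points of color $a$ and fewer than $2m$ of color $b$. When a cell is visited, it is covered by at most $m$ toggles, $2m^2$ points of switches, and $2m^3$ earlier corrections of each kind. Since $\lfloor K/4\rfloor\ge8m^3$, its depth is $z(\sigma,\sigma')$ with $\sigma,\sigma'\in[2m,K/4]$. By the claim, we can choose the corrections so that $h$ is nonzero at the new depth. Corrections at a cell do not cover any cell visited earlier. In the end $h(\delta_{ij})\ne0$ for all $i$ and $j$.

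Split $M$ into two matrices according to the sign of $h(\delta_{ij})$, and build $\mathcal P$ for each of them. With $R$ the column $x=j$, all terms of (5) have the same sign. The sum is therefore nonzero exactly when some $i$ has $u_i=1$ and an entry $1$ at $(i,j)$. Querying the $m$ columns of both matrices gives $u^{\mathsf T}M$.

There are $O(m^3)$ points, so the length is $O(m^4)$. If $h$ has no zeros, the switches and toggles alone suffice, and the length is $O(m^3)$. □

**Theorem 2.** *Let $f$ be a function that is not tame, and let $\varepsilon>0$. Under the almost-everywhere form of the OMv conjecture, $F_f$ cannot be maintained in amortized update time $O(n^{1/5-\varepsilon})$. This holds even for substitutions only, over an alphabet of four letters, and with arbitrary polynomial preprocessing.*

*The usual form of the conjecture suffices if $f$ has a tight obstruction of every large order. If some third difference of $f$ has no zeros, the usual form also excludes update time $O(n^{1/3-\varepsilon})$.*

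**Proof:** Given $m$, we search exhaustively for a tight obstruction whose order lies in $[32m^3,32(m+1)^3)$. This takes time $m^{O(1)}$, as do the search for a gap and the rest of the construction. By Lemma 4 the search succeeds for infinitely many $m$. Under the additional assumption it succeeds for all large $m$.

Lemma 16 gives a reduction of length $O(m^5)$. With update time $O(n^{1/5-\varepsilon})$, each vector costs $O(m^{2-5\varepsilon})+\tilde O(m)$ amortized time, and Observation 1 applies. The last statement follows in the same way from the reduction of length $O(m^3)$. □

## 7 Applications

Theorems 1 and 2 decide the status of every statistic. All lower bounds in this section use only the usual form of the OMv conjecture.

### 7.1 Comparing Two Texts

The *substring kernel* of $T_1$ and $T_2$ is $\sum_w\mathrm{occ}_1(w)\,\mathrm{occ}_2(w)$. It equals the sum of $\mathrm{lcp}$ over all pairs consisting of a suffix of $T_1$ and a suffix of $T_2$. The *matching statistic* of a position of $T_1$ is the length of the longest fragment starting there that occurs in $T_2$. The sums of the matching statistics in the two directions determine the average common substring distance [21].

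**Theorem 3.** *The following can be maintained deterministically in polylogarithmic amortized time per update: the substring kernel, the squared Euclidean distance between the two vectors of substring frequencies, the sum of the matching statistics, and the number of distinct common substrings.*

*Under the OMv conjecture, the Manhattan distance between the two frequency vectors cannot be maintained in amortized time $O(n^{1/5-\varepsilon})$.*

**Proof:** The first four are the statistics of $z_1z_2$, $(z_1-z_2)^2$, $z_1[z_2>0]$ and $[z_1>0]+[z_2>0]-[z\ne0]$. All are tame. For $f=|z_1-z_2|$ we have $\Delta_1^3f(K,K+1)=-2$ for every $K$. □

By the remark after Theorem 1, the kernel restricted to the substrings of one fixed length is also maintained in polylogarithmic time, however large that length is.

### 7.2 Statistics of One Text

For $d=1$, tameness means that $\Delta^3f$ is eventually zero. This gives the criterion stated in the introduction.

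**Theorem 4.** *The sum of the LCP array and the second moment $\sum_w\mathrm{occ}(w)^2$ can be maintained in polylogarithmic amortized time. Under the OMv conjecture, neither the third moment nor the number of substrings with an odd number of occurrences can be maintained in amortized time $O(n^{1/3-\varepsilon})$.*

**Proof:** The sum of the LCP array is the number of fragments minus the number of distinct substrings, so it is the statistic of $z-[z>0]$. This function and $z^2$ are tame. The third difference of $z^3$ is always $6$, and that of $z\bmod2$ is always $\pm4$. □

### 7.3 Frequent Substrings

The polynomial dependence on $K$ in Theorem 1 is necessary.

**Theorem 5.** *Given $k\ge1$ in advance, the number of distinct substrings with at least $k$ occurrences, or with exactly $k$ occurrences, can be maintained in $\tilde O(k^{O(1)})$ amortized time per update. Under the OMv conjecture, time $k^{1-\varepsilon}n^{o(1)}$ is impossible for either number.*

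**Proof:** The two functions are $E_{k-1}$ and $E_{k-1}-E_k$, so Theorem 1 applies. For both, $\Delta^3f(k-3)=1$ and $\Delta^3f$ vanishes below $k-3$. With $k=2m+3$, the value $k-3$ is a gap. Lemma 15 gives a reduction of length $O(m^4)$, and each vector would cost $m^{2-\varepsilon+o(1)}$ time. This contradicts Observation 1. □

## 8 Conclusions and Open Problems

We classified the sums of a function of substring frequencies by their dynamic complexity. Three kinds of terms can be maintained in polylogarithmic time. Under the almost-everywhere OMv conjecture, every function outside their span requires polynomial time.

The classification separates polylogarithmic from polynomial time, but it does not determine the exponents. We do not know whether $1/3$ is the right exponent for the third moment, or whether every statistic has a sublinear update time. Our upper bound is amortized, and we made no attempt to reduce the number of logarithmic factors. It would also be interesting to classify the statistics that depend on the positions of the occurrences. That family would have to account for the polynomial bounds known for LZ77 [8] and for dynamic alignment problems [10].

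## References

1. S. Alstrup, G. S. Brodal, T. Rauhe. Pattern matching in dynamic texts. SODA 2000.
2. A. Amarilli, L. Jachiet, C. Paperman. Dynamic membership for regular languages. ICALP 2021.
3. A. Amir, I. Boneh. Update query time trade-off for dynamic suffix arrays. ISAAC 2020. arXiv:2007.06604.
4. A. Amir, I. Boneh. Dynamic suffix array with sub-linear update time and poly-logarithmic lookup time. arXiv:2112.12678, 2021.
5. A. Amir, P. Charalampopoulos, S. P. Pissis, J. Radoszewski. Dynamic and internal longest common substring. Algorithmica, 2020.
6. D. Belazzougui, F. Cunial. A framework for space-efficient string kernels. CPM 2015. arXiv:1502.06370.
7. C. Berkholz, J. Keppeler, N. Schweikardt. Answering conjunctive queries under updates. PODS 2017.
8. I. Boneh, S. Golan, M. Kraus. The complexity of dynamic LZ77 is $\tilde\Theta(n^{2/3})$. SODA 2026. arXiv:2502.12000.
9. P. Charalampopoulos, P. Gawrychowski, K. Pokorski. Dynamic longest common substring in polylogarithmic time. ICALP 2020. arXiv:2006.02408.
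10. R. Clifford, A. Grønlund, K. G. Larsen, T. Starikovskaya. Upper and lower bounds for dynamic data structures on strings. STACS 2018. arXiv:1802.06545.
11. R. Cole, U. Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. Information and Control, 1986.
12. N. J. Fine, H. S. Wilf. Uniqueness theorems for periodic functions. Proceedings of the AMS, 1965.
13. I. Galperin, R. L. Rivest. Scapegoat trees. SODA 1993.
14. M. Henzinger, S. Krinninger, D. Nanongkai, T. Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. STOC 2015.
15. D. Kempa, T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. STOC 2019.
16. D. Kempa, T. Kociumaka. Dynamic suffix array with polylogarithmic queries and updates. STOC 2022. Full version: arXiv:2201.01285.
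17. U. Manber, G. Myers. Suffix arrays: a new method for on-line string searches. SIAM Journal on Computing, 1993.
18. K. Mehlhorn, R. Sundar, C. Uhrig. Maintaining dynamic sequences under equality tests in polylogarithmic time. Algorithmica, 1997.
19. M. H. Overmars, J. van Leeuwen. Maintenance of configurations in the plane. Journal of Computer and System Sciences, 1981.
20. S. C. Sahinalp, U. Vishkin. Efficient approximate and dynamic matching of patterns using a labeling paradigm. FOCS 1996.
21. I. Ulitsky, D. Burstein, T. Tuller, B. Chor. The average common substring approach to phylogenomic reconstruction. Journal of Computational Biology, 2006.
22. S. V. N. Vishwanathan, A. J. Smola. Fast kernels for string and tree matching. NIPS 2002.
23. P. Weiner. Linear pattern matching algorithms. SWAT 1973.
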